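\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}
\makeatletter
\@addtoreset{equation}{section}
\@addtoreset{subsubsection}{section}
\makeatother
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\G{\mathcal G}
\def\X{\mathfrak X}
\def\Y{\mathfrak Y}
\def\Nm{\mathrm N}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\Jac{\mathrm{Jac}}
\def\nr{\mathrm{nr}}
\def\Berk{\mathrm{Berk}}
\renewcommand{\O}{\mathcal O}

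\title[Tamagawa numbers of curves of bounded gonality]{Variation of Tamagawa numbers of Jacobians of curves of bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betts found a product formula for the Tamagawa numbers of a semistable hyperelliptic curve over the finite extensions of a $p$-adic field. We show that this formula is governed by gonality: it holds unchanged for semistable curves of gonality at most $4$, and fails in gonality $5$. For every $n$ we give the formula which replaces it in gonality at most $n$, where perfect powers become norms of elements of real cyclotomic fields of conductor at most $n$, and we show that all the permitted elements occur up to rational factors. We also remove the hypothesis of semistability, at the cost of an explicit factor coming from the index of the curve.
\end{abstract}

\maketitle
\tableofcontents

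\section{Introduction}

Let $p$ be any prime and $K$ a finite extension of $\Q_p$, with valuation ring $\O_K$, uniformiser $\varpi$ and residue field $k$. Let $X/K$ be a smooth, projective, geometrically connected curve of genus $g\geq1$. Its \emph{Tamagawa number} $c_{X/K}$ is the order of $\Phi_{X/K}(k)$, where $\Phi_{X/K}$ is the component group of the N\'eron model of $\Jac(X)$. This paper concerns the function $L\mapsto c_{X/L}$ on finite extensions $L\subset\overline K$ of $K$. We write $L_f$ for the unramified extension of $L$ of degree $f$.

Our starting point is a theorem of Betts \cite[Theorem~1.1.1]{betts}. If $X$ is semistable and hyperelliptic, then there are triples $(a_d,r_d,s_d)\in\N\times\N_0\times\Z$, almost all equal to $(1,0,0)$, such that
\begin{equation}\label{eq:betts}
c_{X/L}=\prod_{d\mid f}\left(a_d\cdot e^{r_d}\cdot\gcd(e,2)^{s_d}\right)^{\varphi(d)}
\end{equation}
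whenever $L/K$ has ramification degree $e$ and residue degree $f$. In particular, $c_{X/K_q}/c_{X/K}$ is a $(q-1)$th power for every prime $q$. Betts also gives a semistable curve of genus $5$ for which this fails \cite[Example~2.1.9]{betts}.

We remove both hypotheses. The invariant that controls the answer is the \emph{gonality} of $X/K$, by which we mean the least degree of a finite $K$-morphism from $X$ to a curve of genus $0$ (not necessarily $\P^1_K$). The \emph{geometric gonality} is the gonality over $\overline K$.

\subsection{Variation for semistable curves}

The first result finds the range of gonalities in which~\eqref{eq:betts} holds as it stands.

\begin{theorem}[see \S\ref{ss:semistable}]\label{thm:four}
Formula~\eqref{eq:betts} holds for every semistable curve of gonality at most $4$, and for every semistable curve of geometric gonality at most $3$. Neither bound can be increased.
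\end{theorem}

In higher gonality the powers $a_d^{\varphi(d)}$ have to be replaced by norms. Put $\zeta_d=\exp(2\pi i/d)$, let $\Nm_d$ be the norm from $\Q(\zeta_d)$ to $\Q$, and let $\Q(\zeta_d)^+$ be the maximal real subfield. Define
\[
P_n(d)\leq\Q(\zeta_d)^\times
\]
to be the subgroup generated by the totally positive elements of the fields $\Q(\zeta_j)^+$ with $j\mid d$ and $j\leq n$. Note that $P_n(d)=\Q_{>0}$ if all such $j$ lie in $\{1,2,3,4,6\}$, and in particular if $n\leq4$.

\begin{theorem}[see \S\ref{ss:semistable} and \S\ref{s:converse}]\label{thm:semistable}
Let $n\geq2$.
\begin{enumerate}
\item\label{part:formula} Let $X/K$ be a semistable curve of gonality at most $n$. There are triples $(\alpha_d,r_d,s_d)\in P_n(d)\times\N_0\times\Q$, almost all equal to $(1,0,0)$, such that
\[
c_{X/L}=\prod_{d\mid f}\Nm_d(\alpha_d)\cdot\left(e^{r_d}\cdot\gcd(e,2)^{s_d}\right)^{\varphi(d)}
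\]
whenever $L/K$ has ramification degree $e$ and residue degree $f$. Each $s_d$ is an integer, unless $d$ is a power of $2$ with $8\leq d\leq n$, in which case $\varphi(d)s_d\in2\Z$.
\item\label{part:converse} Conversely, suppose given elements $\beta_d\in P_n(d)$, almost all equal to $1$. There is a semistable curve $X/K$, with a $K$-point and a map of degree $n$ to $\P^1_K$, for which~\eqref{part:formula} holds with $\alpha_d\in\beta_d\cdot\Q_{>0}$ for all $d$.
\end{enumerate}
\end{theorem}

\subsection{Variation for arbitrary reduction}

Without semistability one further term is needed. Let $I_{X/K}$ be the \emph{index} of $X$, the least positive degree of a $K$-rational divisor. It divides $2g-2$. Put $\delta_{X/K}=1$ if $I_{X/K}\mid g-1$ and $\delta_{X/K}=2$ otherwise, and set
\[
\kappa_{X/K}:=I_{X/K}^2/\delta_{X/K}\,.
\]
This is $1$ if $X$ has a $K$-point.

We call $X$ \emph{tame} if it has a proper model which is log smooth over $\O_K$. Semistable curves are tame, and a curve of genus $\geq2$ is tame exactly when wild inertia acts trivially on its $\ell$-adic cohomology \cite{saito,stix}. For a finite Galois extension $K'/K$, the \emph{Frobenius coset} of $L$ in $\Gal(K'/K)$ is the image of the set of Frobenius elements of $G_L=\Gal(\overline K/L)$.

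\begin{theorem}[see \S\ref{ss:tame} and \S\ref{ss:general}]\label{thm:general}
Let $X/K$ be any curve of gonality at most $n$.
\begin{enumerate}
\item\label{part:classes} The finite extensions of $K$ can be divided into finitely many classes, each with its own pairs $(\alpha_d,r_d)\in P_n(d)\times\N_0$, almost all equal to $(1,0)$, such that
\[
c_{X/L_f}=\kappa_{X/L_f}\cdot\prod_{d\mid f}\Nm_d(\alpha_d)\cdot e(L/K)^{r_d\varphi(d)}
\]
for every $L$ in the class and every $f\in\N$.
\item\label{part:tame} There are $N\in\N$ and a finite Galois extension $K'/K$ such that the class of a tamely ramified $L/K$ may be taken to depend only on $\gcd(e(L/K),N)$ and on the Frobenius coset of $L$ in $\Gal(K'/K)$. If $X$ is tame, the same holds for all $L/K$.
\end{enumerate}
\end{theorem}

For $n\leq4$ the $d$th factor is again the $\varphi(d)$th power of a rational number. In extensions of prime degree, we get the following complete answer.

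\begin{corollary}[see \S\ref{ss:consequences}]\label{cor:powers}
Let $n\geq2$ and let $q$ be a prime. The ratio $c_{X/K_q}/c_{X/K}$ is a $(q-1)$th power for every curve $X/K$ of gonality at most $n$, whatever its reduction, if and only if $q\leq3$ or $q>n$.
\end{corollary}

\begin{remark}
Three natural strengthenings of these results are false. The factor $\kappa$ cannot be omitted, even for hyperelliptic curves (example~\ref{ex:index}). The rational factors in theorem~\ref{thm:semistable}\eqref{part:converse} cannot be omitted, even for algebraic integers $\beta_d$ (proposition~\ref{prop:gap}); we do not determine exactly which rational factors occur. Finally, theorem~\ref{thm:general}\eqref{part:tame} fails when both $X$ and $L$ are wild. Indeed, the Tamagawa number of the elliptic curve 243a1 fluctuates between $1$ and $3$ in the cyclotomic $\Z_3$-tower of $\Q_3$ (see \cite[\S1.2]{betts-dokchitser} and \cite[Remark~5.4]{dokchitsers}), whereas $\gcd(e,N)$ and the Frobenius coset are eventually constant in this tower.
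\end{remark}

\subsection{Gonality and dual graphs}

Betts proves~\eqref{eq:betts} by induction on the quotient of the dual graph by the hyperelliptic involution. A general curve has no such involution, so we proceed differently. The Tamagawa number over $K_f$ is $\kappa_{X/K_f}$ times a product of determinants, one for each eigenvalue $\zeta$ of Frobenius on the components of the special fibre with $\zeta^f=1$ (proposition~\ref{prop:product}). The field containing the determinant at $\zeta$ is controlled by the way in which powers of Frobenius move connected pieces of the dual graph within themselves. The key observation (lemma~\ref{lem:orbit}) is that, in gonality at most $n$, such a piece always contains an orbit of size at most $n$. This is because its image in the Berkovich line is a tree, and so contains a fixed point.

\begin{remark}
The closest earlier work besides \cite{betts} is as follows. Betts and V.~Dokchitser \cite{betts-dokchitser} describe Tamagawa numbers of semistable principally polarised abelian varieties exactly in totally ramified extensions, and up to squares in general. This includes the case $q=3$ of corollary~\ref{cor:powers} for semistable curves. Over a fixed field, formulae for the Tamagawa number of any Jacobian are due to Bosch--Liu \cite{bosch-liu}, on whose theorem we rely, to Srinivasan \cite{srinivasan}, and recently to T.~Dokchitser \cite{dokchitser}. Our \S\ref{ss:subdivision} adapts the separation of multiplicities from edge-lengths in \cite{dokchitser} to each eigenvalue of Frobenius. Halle and Nicaise \cite{halle-nicaise} study geometric component groups in tame extensions, and \S\ref{ss:tame} follows their strategy of normalising and then resolving a base change.
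\end{remark}

\begin{remark}
Factorising a graph Laplacian over the characters of a group of automorphisms is a familiar device; see for example \cite{vetluzhskikh-zakharov}. The idea of mapping the dual graph to the Berkovich line appears in \cite[Lemma~2.2.4]{betts}. What is new here is the bound on the fields of the factors in terms of gonality (theorem~\ref{thm:bound}), its converse, and the resulting formulae.
\end{remark}

\section{Dual graphs and Tamagawa numbers}

We begin by factorising Tamagawa numbers according to the eigenvalues of Frobenius. Gonality plays no role in this section.

\subsubsection{Conventions}

Graphs are finite and may have parallel edges. We write $V$ and $E$ for the sets of vertices and edges of a graph $\G$, and $\G^{(e)}$ for the graph obtained by dividing each edge into $e$ edges. Given an automorphism $F$, we write $q_x$ for the size of the orbit of a vertex or edge $x$, and $V_d$, $E_d$ for the sets of vertices and edges with $d\mid q_x$.

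We give $\C^V$ its standard Hermitian form $\langle\cdot,\cdot\rangle$. For a root of unity $\zeta$ of order $d$, put
\[
W_\zeta:=\{u\in\C^V: u(Fv)=\zeta u(v)\text{ for all }v\}\,.
\]
These functions are supported on $V_d$. We use their values at one representative of each orbit in $V_d$ as coordinates on $W_\zeta$.

\subsection{Twisted determinants}

\begin{definition}
Let $M$ be a rational, symmetric, positive semidefinite matrix indexed by $V$ and commuting with $F$. Suppose that its kernel is spanned by a given $F$-invariant vector $m\in\N^V$. The \emph{twisted determinants} of $M$ are
\[
D_\zeta(M):=\det(M|W_\zeta)\quad(\zeta\neq1),\qquad D_1(M):=\frac{\det(M|W_1\cap m^\perp)}{\langle m,m\rangle}\,.
\]
We write $D_\zeta(M,F)$ when $F$ needs to be specified.
\end{definition}

For $\zeta\neq1$ we have $W_\zeta\subseteq m^\perp$, so each $D_\zeta(M)$ is a positive real number. It lies in $\Q(\zeta)$, and its Galois conjugates are the $D_{\zeta'}(M)$ for $\zeta'$ of the same order as $\zeta$. Since the $F^f$-invariants of $\C^V$ are the sum of the $W_\zeta$ with $\zeta^f=1$, we get
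\begin{equation}\label{eq:factor}
D_1(M,F^f)=\prod_{d\mid f}\Nm_d\bigl(D_{\zeta_d}(M,F)\bigr)\,.
\end{equation}

The adjugate of a real symmetric matrix of corank $1$ is the product of its non-zero eigenvalues times the orthogonal projection onto its kernel. Applying this to $M|W_1$ shows that, for any vertex $v$,
\begin{equation}\label{eq:minor}
q_vm_v^2\cdot D_1(M)=\text{the principal minor of $M|W_1$ omitting the orbit of $v$.}
\end{equation}

\subsubsection{Relation to geometry}

Let $\X/\O_K$ be a proper regular model of $X$. Let $(Z_v)_{v\in V}$ be the components of its geometric special fibre, $m_v$ their multiplicities, and $F$ the permutation induced by Frobenius. The matrix $M=(-Z_v\cdot Z_w)$ is as above, and we abbreviate $D_\zeta(M)$ to $D_\zeta$. Since $k$ is finite, \cite[Theorem~8.2]{gll} gives
\begin{equation}\label{eq:index}
I_{X/K}=\gcd\nolimits_v(q_vm_v)\,.
\end{equation}
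Put $A=(\Z^V)^F$, $B=A\cap m^\perp$ and $m_0=\gcd_v(m_v)$. Taking orders in the exact sequence of Bosch and Liu \cite[Theorem~1.17]{bosch-liu} gives
\begin{equation}\label{eq:bosch-liu}
c_{X/K}=[B:MA]\cdot\frac{I_{X/K}}{m_0\,\delta_{X/K}}\,.
\end{equation}

\begin{proposition}\label{prop:product}
For any proper regular model of $X$ and any $f\in\N$, we have
\[
c_{X/K_f}=\kappa_{X/K_f}\cdot\prod_{d\mid f}\Nm_d(D_{\zeta_d})\,.
\]
\end{proposition}

\begin{proof}
The kernel of $M$ on $A$ is generated by $m/m_0$. The map $\langle\cdot,m\rangle\colon A\to\Z$ has kernel $B$ and image $I_{X/K}\Z$. Hence
\[
[MA:MB]=[A:B+\Z\cdot m/m_0]=\frac{\langle m,m\rangle}{m_0I_{X/K}}\,.
\]
As $[B:MB]=\langle m,m\rangle D_1$, we find $[B:MA]=m_0I_{X/K}D_1$. So $c_{X/K}=\kappa_{X/K}D_1$ by~\eqref{eq:bosch-liu}. Over $K_f$ the model stays regular and $F$ is replaced by $F^f$, so the general case follows from~\eqref{eq:factor}.
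\end{proof}

If the special fibre of $\X$ has normal crossings, we write $\G$ for the dual graph of the geometric special fibre. We call $\X$ \emph{good} if moreover the two ends of every edge of $\G$ lie in different $F$-orbits. Then $\G$ has no loops, and a power of $F$ which preserves an edge fixes both of its ends. Blowing up all nodes of a regular normal crossings model gives a good model, so good models exist.

\subsection{Subdivision of edges}\label{ss:subdivision}

Let $\G$ be a connected graph without loops, and $F$ an automorphism, no power of which inverts an edge. Suppose given $F$-invariant weights $m\colon V\to\N$ and lengths $l\colon E\to\Q_{>0}$. Write $s(\epsilon)$ and $t(\epsilon)$ for the ends of an edge $\epsilon$. The Laplacian $\Delta$ is the symmetric matrix with
\[
\langle\Delta u,u\rangle=\sum_{\epsilon\in E}\frac{|u(s(\epsilon))-u(t(\epsilon))|^2}{l(\epsilon)}\,,
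\]
and we take the constant function $1$ as the generator of its kernel. For $\zeta$ of order $d$, put
\[
U_d:=\prod_{\epsilon\in E_d/F}m_{s(\epsilon)}m_{t(\epsilon)}\prod_{v\in V_d/F}m_v^{-2}\,,\qquad\Psi_\zeta:=D_\zeta(\Delta)\prod_{\epsilon\in E_d/F}l(\epsilon)\,.
\]
The first depends only on the weights, and the second only on the lengths. We always give the dual graph of a good model the lengths $l(\epsilon)=1/m_{s(\epsilon)}m_{t(\epsilon)}$.

\begin{lemma}\label{lem:subdivision}
Keep this notation, and let $\mu$ be the diagonal matrix of the weights.
\begin{enumerate}
\item If $l(\epsilon)=1/m_{s(\epsilon)}m_{t(\epsilon)}$ for all $\epsilon$, then $D_\zeta(\mu^{-1}\Delta\mu^{-1})=U_d\Psi_\zeta$. For a good model we have $M=\mu^{-1}\Delta\mu^{-1}$, and so $D_\zeta=U_d\Psi_\zeta$.
\item Multiplying all lengths by $e$ multiplies $\Psi_\zeta$ by $e^{r_d}$, where $r_d\geq0$ is the multiplicity of $\zeta$ as an eigenvalue of $F$ on $\mathrm H_1(\G,\C)$.
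\item Both $U_d$ and $\Psi_\zeta$ are unchanged by an $F$-equivariant subdivision which preserves the total length of each edge, whatever invariant weights are given to the new vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $D_\zeta(\mu^{-1}\Delta\mu^{-1})=D_\zeta(\Delta)\prod_{V_d/F}m_v^{-2}$, using~\eqref{eq:minor} when $\zeta=1$. This is the first claim. For a good model, $\mu M\mu$ and $\Delta$ have the same off-diagonal entries and both kill the constant function, so they are equal.

(2) The degree of $\Psi_\zeta$ in the lengths is $\#(E_d/F)-\#(V_d/F)$, plus $1$ if $d=1$. Since $\G$ has an $F$-invariant orientation, this equals $r_d$ by the Euler characteristic of the $\zeta$-part of its chain complex.

(3) It suffices to divide each edge in the orbit of some $\epsilon$ into two, of lengths $l'$ and $l''$. The new vertices form one orbit of size $q_\epsilon$, and their weight cancels from $U_d$. In the new Laplacian, the block indexed by the new vertices is the scalar $1/l'+1/l''$, and its Schur complement is the old Laplacian. Restricting to $W_\zeta$, and using~\eqref{eq:minor} when $\zeta=1$, we see that $D_\zeta(\Delta)$ is multiplied by $(l'+l'')/l'l''$ if $d\mid q_\epsilon$ and is unchanged otherwise. The product of the lengths changes by the inverse factor.
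\end{proof}

\section{The gonality bound}

The following result is the source of all the constraints in the introduction.

\begin{theorem}\label{thm:bound}
If $X/K$ has gonality at most $n$, then the twisted determinants of any good model satisfy $D_{\zeta_d}\in P_n(d)$ for all $d$.
\end{theorem}

\subsection{Proof of the bound}

\begin{lemma}\label{lem:orbit}
Let $\G$ be the dual graph of a good model of a curve $X/K$ of gonality at most $n$. Let $C\subseteq\G$ be a non-empty connected subgraph, and $\sigma$ a power of $F$ with $\sigma C=C$. Then some vertex of $C$ has a $\sigma$-orbit of size at most $n$.
\end{lemma}

\begin{proof}
Choose a finite map $X\to Y$ of degree at most $n$, with $Y$ of genus $0$. Let $\breve K$ be the completion of the maximal unramified extension $K^\nr$, and let $\pi\colon X_{\breve K}^\Berk\to Y_{\breve K}^\Berk$ be the induced map of Berkovich spaces. It is continuous and Frobenius-equivariant, and its fibres have at most $n$ points. Since $Y_{\breve K}\cong\P^1_{\breve K}$, the target is a Hausdorff space in which any two points are joined by a unique arc \cite[Theorem~4.2.1]{berkovich}. The graph $\G$ embeds in $X_{\breve K}^\Berk$ as the set of monomial points of the model \cite[\S3.1]{mustata-nicaise}. This embedding is canonical, and hence Frobenius-equivariant.

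Take a $\sigma$-orbit in $\pi(C)$. It is finite, since $\sigma$ has finite order on $C$. The arcs joining its points form a finite tree $T$ stable under $\sigma$. Being path-connected and Hausdorff, $\pi(C)$ is arcwise connected, and so contains $T$. A homeomorphism of a finite tree has a fixed point, so $\sigma$ fixes some $y\in\pi(C)$.

Now $\sigma$ permutes the non-empty set $C\cap\pi^{-1}(y)$, which has at most $n$ elements. So some point of $C$ is fixed by $\sigma^i$ with $1\leq i\leq n$. If this point is interior to an edge, then $\sigma^i$ also fixes the ends of that edge.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:bound}]
The case $d=1$ is clear, so let $\zeta$ have order $d>1$. Consider the connected components of the full subgraph of $\G$ on $V_d$. The matrix of $M|W_\zeta$ is block diagonal, with one block for each $F$-orbit of these components.

Fix a component $C$, let $h$ be the size of its orbit, and put $\sigma=F^h$. Restricting functions to $C$ identifies the corresponding block with the action of the principal submatrix of $M$ indexed by $V(C)$ on
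\[
\{u\in\C^{V(C)}:u(\sigma v)=\zeta^hu(v)\text{ for all }v\}\,.
\]
The determinant of this block therefore lies in $\Q(\zeta^h)=\Q(\zeta_j)$, where $j=d/\gcd(d,h)$. It is a positive real number, and so are its conjugates, which arise from the other choices of $\zeta$. Thus it is a totally positive element of $\Q(\zeta_j)^+$.

The $\sigma$-orbit of a vertex $v$ of $C$ has size $q_v/h$. This is a multiple of $j$, because $d\mid q_v$. Lemma~\ref{lem:orbit} now gives $j\leq n$.
\end{proof}

\subsection{Consequences of the bound}\label{ss:consequences}

To apply theorem~\ref{thm:bound} we also need to control the index.

\begin{lemma}\label{lem:index}
If $X/K$ has gonality $\gamma$, then $I_{X/K}$ divides $\operatorname{lcm}(2,\gamma)$. In particular, any prime power $d>2$ dividing $I_{X/K}$ satisfies $d\leq\gamma$.
\end{lemma}

\begin{proof}
Put $I=I_{X/K}$. Pulling back the degree $1$ class from a curve of genus $0$ gives a class $\xi\in\Pic(X_{\overline K})^{G_K}$ of degree $\gamma$ with $2\xi\in\Pic(X)$. So $I\mid2\gamma$, which suffices if $4\nmid I$.

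By \cite[Theorems~3 and~7]{lichtenbaum}, the group $\Pic(X_{\overline K})^{G_K}/\Pic(X)$ is cyclic of order $I$, and $I\mid2\deg\eta$ for all $\eta\in\Pic(X_{\overline K})^{G_K}$. If $4\mid I$, then every $2$-torsion element of this cyclic group is a double, so $\xi\in2\eta+\Pic(X)$ for some $\eta$. Taking degrees gives $I\mid\gamma$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:powers}]
The ratio $c_{X/K_q}/c_{X/K}$ is an integer, so it is enough to decide whether it is the $(q-1)$th power of a rational number. The case $q=2$ is trivial, so let $q$ be odd. We have $I_{X/K}/I_{X/K_q}\in\{1,q\}$. Since the index divides $2g-2$, the value of $\delta$ depends only on its $2$-adic valuation, and so is the same over $K$ and $K_q$. Proposition~\ref{prop:product} gives
\[
c_{X/K_q}/c_{X/K}=(I_{X/K_q}/I_{X/K})^2\cdot\Nm_q(D_{\zeta_q})\,.
\]
If $q=3$ or $q>n$, then $D_{\zeta_q}\in P_n(q)=\Q_{>0}$. This settles $q=3$. For $q>n$, it remains to note that the two indices are equal by lemma~\ref{lem:index}.

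Now let $5\leq q\leq n$. Choose a prime $\ell\equiv1\bmod q$, and a totally positive $\beta_q\in\Q(\zeta_q)^+$ with valuation $1$ at one prime above $\ell$ and $0$ at the others. Theorem~\ref{thm:semistable}\eqref{part:converse}, proved in \S\ref{s:converse}, gives a semistable curve of gonality at most $n$ for which the $\ell$-adic valuation of $c_{X/K_q}/c_{X/K}$ is $2$ modulo $q-1$.
\end{proof}

\subsection{Worked examples}

\begin{example}\label{ex:wheel}
The genus $5$ curve of \cite[Example~2.1.9]{betts} has a regular semistable model whose dual graph is a wheel with five spokes, rotated by Frobenius. Here $D_{\zeta_5}=3-\zeta_5-\zeta_5^{-1}$, whose norm is the ratio $c_{X/K_5}/c_{X/K}=121$ found by Betts. Corollary~\ref{cor:powers} shows that this curve has gonality at least $5$ over $K$. Like every curve of genus $5$, it has geometric gonality at most $4$.
\end{example}

\begin{example}\label{ex:index}
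Let $p$ be odd and let $X$ be the genus $3$ curve $y^2=\varpi\cdot u(x)$, where $u\in\O_K[x]$ is monic of degree $8$ and irreducible modulo $\varpi$. It has a regular model whose geometric special fibre consists of a line of multiplicity $2$ meeting eight $(-2)$-curves of multiplicity $1$, which Frobenius permutes cyclically. So $D_\zeta=2$ for $\zeta^8=1\neq\zeta$, and $D_1=1/2$ by~\eqref{eq:minor}. For $f=1,2,4,8$ we have $\kappa_{X/K_f}=4,4,4,1$, and hence
\[
c_{X/K_f}=2,\ 4,\ 16,\ 64\,.
\]
Formula~\eqref{eq:betts} would make $c_{X/K_8}/c_{X/K_4}=4$ a fourth power. So it fails for this non-semistable hyperelliptic curve.
\end{example}

\section{Growth of Tamagawa numbers in ramified extensions}

We now combine theorem~\ref{thm:bound} with the effect of ramification on a model.

\subsection{Semistable curves}\label{ss:semistable}

\begin{proof}[Proof of theorem~\ref{thm:semistable}\eqref{part:formula}]
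Let $\mathcal H$ be the dual graph of a regular semistable model of $X$, with Frobenius $F$. If $L/K$ has degrees $e$ and $f$, then resolving the base change of this model gives a regular semistable model of $X_L$ with graph $\mathcal H^{(e)}$ and Frobenius $F^f$ \cite[Corollaries~10.3.25 and~10.3.36]{liu}. Blowing up its nodes gives a good model with graph $\mathcal H^{(2e)}$. Its weights alternate between $1$ and $2$, and its edges have length $1/2$. Let $M_e$ be its matrix, which commutes with $F$.

The graph $\mathcal H^{(2e)}$ is a subdivision of $\mathcal H^{(2)}$, where the edges of the latter are given length $e/2$, the vertices of $\mathcal H$ weight $1$, and the midpoints of the edges of $\mathcal H$ weight $2/\gcd(e,2)$. Writing $D_{\zeta_d}=D_{\zeta_d}(M_1,F)$, lemma~\ref{lem:subdivision} gives
\[
D_{\zeta_d}(M_e,F)=D_{\zeta_d}\cdot e^{r_d}\cdot\gcd(e,2)^{s'_d}
\]
with $r_d\in\N_0$ and $s'_d\in\Z$, and with $(D_{\zeta_d},r_d,s'_d)=(1,0,0)$ unless $d$ divides the order of $F$. By proposition~\ref{prop:product} over $L$, and~\eqref{eq:factor},
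\begin{equation}\label{eq:with_kappa}
c_{X/L}=\kappa_{X/L}\cdot\prod_{d\mid f}\Nm_d(D_{\zeta_d})\left(e^{r_d}\gcd(e,2)^{s'_d}\right)^{\varphi(d)}\,.
\end{equation}
Here $D_{\zeta_d}\in P_n(d)$ by theorem~\ref{thm:bound}. It remains to absorb $\kappa_{X/L}$ into the product.

Let $J_e$ be the greatest common divisor of the sizes of the $F$-orbits of vertices of $\mathcal H^{(e)}$. A power of $F$ fixing an interior point of an edge of $\mathcal H$ fixes the ends of that edge, unless the point is the midpoint, in which case its square does. So $J_e$ depends only on the parity of $e$, and $J_1/J_2\in\{1,2\}$. By~\eqref{eq:index} we have $J_1=I_{X/K}$ and $I_{X/L}=J_e/\gcd(J_e,f)$.

Put $\delta_e=1$ if $J_e\mid g-1$ and $\delta_e=2$ otherwise. Since $J_e\mid2g-2$, we have $\delta_{X/L}=\delta_e$ for odd $f$ and $\delta_{X/L}=1$ for even $f$. Therefore $\kappa_{X/L}=\prod_{d\mid f}\kappa_d(e)$, where
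\[
\kappa_d(e)=\begin{cases}J_e^2/\delta_e&\text{if $d=1$,}\\\delta_e/\gcd(J_e,2)^2&\text{if $d=2$,}\\\ell^{-2}&\text{if $d>2$ is a power of a prime $\ell$ and $d\mid J_e$,}\\1&\text{otherwise.}\end{cases}
\]
In the third case $d\leq n$ by lemma~\ref{lem:index}, so $\ell^{-2}$ is the norm of $|1-\zeta_d|^{-2}\in P_n(d)$. In all cases, then, $\kappa_d(1)$ is the norm of an element of $P_n(d)$, and we let $\alpha_d$ be the product of this element with $D_{\zeta_d}$.

Finally, $\kappa_d(2)/\kappa_d(1)=2^{t_d}$ for an integer $t_d$, and we put $s_d=s_d'+t_d/\varphi(d)$. For $d>2$ we have $t_d\in\{0,2\}$, and $t_d=0$ unless $d$ is a power of $2$ dividing $J_1$. This gives the stated conditions on $s_d$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:four}]
In gonality at most $4$, the result just proved gives~\eqref{eq:betts} with $a_d\in\Q_{>0}$ and $s_d\in\Z$. By \cite[Lemma~4.2.2]{betts}, for any finite abelian group with an automorphism $F$, the number of $F^f$-fixed points has the form $\prod_{d\mid f}b_d$ with integers $b_d$. Applied to $\Phi_{X/K}(\overline k)$, this gives $a_d^{\varphi(d)}=b_d$, so $a_d\in\N$.

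Now let $X$ have geometric gonality at most $3$. If $g=1$, apply the previous case to the semistable elliptic curve $\Jac(X)$. If $g=2$ or $3$, a canonical pencil shows that the gonality is at most $4$. If $g\geq5$, or if $g=4$ and $X$ is geometrically hyperelliptic, then the pencil of least degree on $X_{\overline K}$ is unique. It therefore descends to a map to a curve of genus $0$ over $K$, and the gonality is at most $3$.

In the remaining case $g=4$ and there are at most two trigonal pencils, so $X$ has gonality $3$ over an extension $L/K$ of degree at most $2$. The graph of the good model of $X_L$ used above is a subdivision of $\mathcal H^{(2)}$, with Frobenius $F$ or $F^2$. In the proof of theorem~\ref{thm:bound} we may thus apply lemma~\ref{lem:orbit} over $L$ to $\sigma^2$. This gives a vertex of $C$ whose $\sigma$-orbit has size dividing $4$ or $6$. So $j\in\{1,2,3,4,6\}$, and every $D_{\zeta_d}$ is rational. As $I_{X/K}\mid6$, we have $\kappa_d(e)=1$ for $d>3$, and~\eqref{eq:betts} follows from~\eqref{eq:with_kappa} as before.

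The bounds are sharp by example~\ref{ex:wheel} and by the semistable curve constructed in the proof of corollary~\ref{cor:powers} for $q=n=5$.
\end{proof}

\begin{remark}
Non-integral $s_d$ do occur. Let $\mathcal H$ be an octagon together with its four long diagonals, and let $F$ be the rotation of order $8$. As in \cite[Example~2.1.9]{betts}, this is the graph of a semistable curve of genus $5$, which has gonality at most $2g-2=8$. Here $J_1=8$ and $J_2=4$, so $s_8\in\frac12+\Z$.
\end{remark}

\subsection{Tame extensions and tame curves}\label{ss:tame}

We next prove theorem~\ref{thm:general} for the extensions named in part~\eqref{part:tame}. Give all models the log structure defined by the special fibre. Fix a good model $\X$, log smooth if $X$ is tame. This is possible because a log smooth model can be resolved by log blow-ups, and blowing up a node is also a log blow-up. Let $N$ be the least common multiple of the multiplicities $m_v$, and $N'$ its prime-to-$p$ part.

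For $e_0\mid N'$, let $\X[e_0]$ be the normalised base change of $\X$ to $K^\nr(\varpi^{1/e_0})$. This field is Galois over $K$, so $G_K$ acts on the dual graph $\G[e_0]$ of $\X[e_0]$. Let $K'/K$ be the finite Galois extension cut out by these finitely many actions.

Let $L/K$ have ramification degree $e$, and suppose that $L/K$ is tamely ramified or that $X$ is tame. Let $\X_L$ be the base change of $\X$ to $\O_L$ as a fine and saturated log scheme. It is log \'etale over $\X$ or log smooth over $\O_L$. Hence it is log regular, and in particular normal \cite[Theorems~8.2 and~4.1]{kato}, so it is the normalised base change.

Take a closed point $x$ of the geometric special fibre of $\X$, lying on $t\in\{1,2\}$ components of multiplicities $m_1,\dots,m_t$. The structure of $\X_L$ above $x$ is read off from the pushout of the monoids $\N^t\leftarrow\N\xrightarrow{e}\N$. Its group is $(\Z^t\oplus\Z)/(m_1,\dots,m_t,-e)$, whose torsion subgroup is cyclic of order $h=\gcd(e,m_1,\dots,m_t)$. Thus:
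\begin{itemize}
\item the geometric points above $x$ correspond to the $h$th roots of an element of $\overline k^\times$, so their number is the prime-to-$p$ part of $h$;
\item the cone of each such point is $\R_{\geq0}^t$ with the lattice $\Gamma=\{a\in\Z^t:\lambda(a)\in\Z\}$, where $\lambda(a)=\frac1e\sum m_ia_i$ is the linear form given by a uniformiser of $L$.
\end{itemize}

Put $e_0=\gcd(e,N')$. Then $LK^\nr$ contains $K^\nr(\varpi^{1/e_0})$, and this induces a finite surjection from the geometric special fibre of $\X_L$ to that of $\X[e_0]$. By the first point it is a bijection. So the dual graph of $\X_L$ is $\G[e_0]$, and the action of Frobenius on it is determined by the Frobenius coset of $L$ in $\Gal(K'/K)$.

By the second point, a component above $Z_v$ has multiplicity $m_v/\gcd(e,m_v)$. The minimal regular subdivisions of the two-dimensional cones give a good model of $X_L$ \cite[\S10]{kato}, whose graph is a subdivision of $\G[e_0]$. Consecutive primitive vectors $a,a'$ in such a subdivision form a basis of $\Gamma$, and the corresponding edge has length
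\[
\frac1{\lambda(a)\lambda(a')}=\left|\det\nolimits_\Gamma\left(\frac a{\lambda(a)},\frac{a'}{\lambda(a')}\right)\right|\,.
\]
The right-hand side is additive along the line $\lambda=1$. Since $[\Z^2:\Gamma]=e/h$, the whole chain has length
\[
\frac he\cdot\frac e{m_1}\cdot\frac e{m_2}=e\cdot\frac{\gcd(e,m_1,m_2)}{m_1m_2}\,.
\]

So the graph $\G[e_0]$, its Frobenius, its weights, and its lengths divided by $e$ depend only on $\gcd(e,N)$ and the Frobenius coset. By lemma~\ref{lem:subdivision}, the twisted determinant of our model of $X_L$ at $\zeta_d$ is $\alpha_de^{r_d}$, where $\alpha_d$ and $r_d$ depend only on these data. Theorem~\ref{thm:bound} over $L$ gives $\alpha_d\in P_n(d)$, and proposition~\ref{prop:product} over $L$ gives the required formula.\qed

\subsection{General extensions}\label{ss:general}

For the remaining extensions we use two finiteness statements, both proved by standard arguments. The first goes back to Artin and Winters \cite{artin-winters}.

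\begin{lemma}\label{lem:bounded}
There is a constant $b$, depending only on $X/K$, such that for every finite $L/K$ the group $\Phi_{X/L}(\overline k)$ is generated by $b$ elements, and Frobenius acts with order at most $b$ on the geometric components of the minimal regular model of $X_L$.
\end{lemma}

\begin{proof}
Let $g\geq2$, and let $\omega$ be the relative canonical class of the minimal model. We have $\omega\cdot Z_v\geq0$ and $\sum m_v\,\omega\cdot Z_v=2g-2$, so at most $2g-2$ components have $\omega\cdot Z_v>0$. For each of these, adjunction gives
\[
\sum_{w\neq v}Z_w\cdot Z_v\leq-m_vZ_v^2\leq3m_v\,\omega\cdot Z_v\,.
\]
The other components therefore form at most $6g-6$ connected configurations. These are negative definite configurations of $(-2)$-curves, so are Dynkin diagrams of type $A$, $D$ or $E$. Each has at most $6$ automorphisms, and the cokernel of its Cartan matrix is generated by two elements. This bounds the order of Frobenius and the number of generators of $\Z^V/M\Z^V$. The latter group contains $\Phi_{X/L}(\overline k)$ by Raynaud's theorem \cite[Theorem~1.1]{bosch-liu}.

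If $g=1$, the component group is generated by two elements, and the special fibre is a multiple of a Kodaira fibre. Frobenius has order at most $4$ unless it rotates a polygon. In that case its order divides $I_{X/L}$ by~\eqref{eq:index}, and hence divides $I_{X/K}$.
\end{proof}

Choose a finite Galois extension $K''/K$, with group $G$, over which $\Jac(X)$ is split semistable. Let $\Lambda$ be the character lattice of the toric part of its reduction, with its action of $G$. Put $\rho(L)=\operatorname{rank}\Lambda^{G_L}$.

\begin{lemma}\label{lem:finite}
The quantity $c_{X/L}/e(L/K)^{\rho(L)}$ takes only finitely many values.
\end{lemma}

\begin{proof}
Put $L''=LK''$, $H=\Gal(L''/L)\leq G$ and $e''=e(L''/K'')$. The ratio $e''/e(L/K)$ takes finitely many values. If $\iota\colon\Lambda\to\Lambda^\vee$ is given by the monodromy pairing over $K''$, then there is an $H$-equivariant exact sequence \cite[Expos\'e~IX, \S\S10--11]{sga7}
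\[
0\to\Lambda\xrightarrow{e''\iota}\Lambda^\vee\to\Phi_{X/L''}\to0\,.
\]
So $\#\Phi_{X/L''}^H$ is the product of $(e'')^{\rho(L)}\cdot[(\Lambda^\vee)^H:\iota\Lambda^H]$ and a divisor of $\#\mathrm H^1(H,\Lambda)$.

The inclusion and trace maps between $\Jac(X_L)$ and the Weil restriction of $\Jac(X_{L''})$ extend to N\'eron models, as in \cite{ell}. They induce maps in both directions between the rational points of $\Phi_{X/L}$ and $\Phi_{X/L''}^H$, whose composites are multiplication by $\#H$. The kernels and cokernels of these maps are killed by $\#G$ and generated by $b$ elements. Hence $c_{X/L}/\#\Phi_{X/L''}^H$ takes finitely many values.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{thm:general}]
By proposition~\ref{prop:product} and M\"obius inversion, the number $b_d(L):=\Nm_d(D_{\zeta_d})$ is the same for all regular models of $X_L$. Using a good model, we see that it is the norm of an element of $P_n(d)$. Using the minimal model, we see that it is $1$ for $d>b$.

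Let $r_d(L)$ be the multiplicity of $\zeta_d$ as an eigenvalue of the Frobenius of $L$ on the invariants of $\Lambda$ under the inertia group of $L$. There are finitely many possibilities for the sequence $(r_d(L))_d$, and $\rho(L_f)=\sum_{d\mid f}\varphi(d)r_d(L)$. With $e=e(L/K)$, we have
\[
\prod_{d\mid f}b_d(L)e^{-r_d(L)\varphi(d)}=\frac{c_{X/L_f}}{\kappa_{X/L_f}\cdot e^{\rho(L_f)}}\,.
\]
The right-hand side takes finitely many values, by lemma~\ref{lem:finite} and because $I_{X/L_f}\mid I_{X/K}$. By M\"obius inversion, there are thus finitely many possibilities for the sequence $(b_d(L)e^{-r_d(L)\varphi(d)})_d$, whose terms are norms from the groups $P_n(d)$. Classifying the extensions not treated in \S\ref{ss:tame} by these two sequences completes the proof.
\end{proof}

\section{Curves with prescribed twisted determinants}\label{s:converse}

In this section we prove theorem~\ref{thm:semistable}\eqref{part:converse}. We factorise the $\beta_d$ into determinants of wheel-like graphs, and then build a cover of $\P^1$ whose dual graph contains these graphs.

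\subsection{Totally positive elements}

For $j\geq2$ and $w=(w_1,\dots,w_{j-1})\in\Q_{>0}^{j-1}$, put
\[
Q_w(z):=1+\sum_{a=1}^{j-1}w_a(2-z^a-z^{-a})\,.
\]

\begin{lemma}\label{lem:cone}
Every totally positive $\beta\in\Q(\zeta_j)^+$ is a positive rational multiple of a finite product of numbers $Q_w(\zeta_j)$.
\end{lemma}

\begin{proof}
Put $\lambda_0=1$ and $\lambda_a=2-\zeta_j^a-\zeta_j^{-a}$ for $0<a<j$. These elements span $\Q(\zeta_j)^+$ over $\Q$, so their combinations with positive real coefficients form an open cone $\mathcal C\subset\Q(\zeta_j)^+\otimes\R$. It contains $1$, since $\sum_a\lambda_a=2j+1$. An element of $\mathcal C\cap\Q(\zeta_j)^+$ is a combination with positive rational coefficients, because rational points are dense in a rational affine subspace. Such an element is therefore a positive rational multiple of some $Q_w(\zeta_j)$.

For large $t$, the totally positive root $\beta^{1/t}\in\Q(\zeta_j)^+\otimes\R$ lies in $\mathcal C$. If $\gamma\in\Q(\zeta_j)^+$ is close enough to this root, then $\gamma$ and $\beta\gamma^{1-t}$ both lie in $\mathcal C$. Now write $\beta=\gamma^{t-1}\cdot\beta\gamma^{1-t}$.
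\end{proof}

\subsection{Construction of the curves}

Fix $n\geq2$. A \emph{block} is a triple $(h,j,w)$ with $h\in\N$, $2\leq j\leq n$ and $w\in\Q_{>0}^{j-1}$. We write $k_h$ for the extension of $k$ of degree $h$.

\begin{proposition}\label{prop:construction}
Given finitely many blocks, there is a semistable curve $X/K$, with a $K$-point and a map of degree $n$ to $\P^1_K$, having a good model for which
\[
D_\zeta\in\Q_{>0}\cdot\prod_{(h,j,w)\,:\,\zeta^{hj}=1}Q_w(\zeta^h)\qquad\text{for all }\zeta\,.
\]
\end{proposition}

\begin{proof}
Number the blocks from $1$ to $\nu$. We proceed in four steps.

(1) \textit{The base.} By blowing up smooth closed points of the special fibre, starting from $\P^1_{\O_K}$, we obtain a regular semistable model $\Y$ of $\P^1_K$ whose special fibre $Y_0$ is as follows. There is a chain $H_0,\dots,H_{\nu+1}$ of copies of $\P^1_k$. For the $i$th block $(h,j,w)$, a component $B_i\cong\P^1_{k_h}$ is attached to $H_i$ at a closed point of degree $h$.

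(2) \textit{A cover of $Y_0$.} Over $B_i$, take the disjoint union of $\P^1_{k_{hj}}$ and $n-j$ copies of $B_i$. Label the geometric components of $\P^1_{k_{hj}}$ as $v_s$, $s\in\Z/hj\Z$, so that $Fv_s=v_{s+1}$. Let $\phi$ be its automorphism over $B_i$ with $\phi v_s=v_{s+h}$.

For $0<a<j$, write $w_a=t_a/\theta_a$ with $t_a,\theta_a\in\N$ and the $t_a$ distinct. Choose a closed point $y_a\in B_i$ of degree $jt_a$ over $k_h$. It splits completely in $\P^1_{k_{hj}}$. Choose a point $z_a$ above it, and glue $z_a$ to $\phi^az_a$ over $y_a$ to form a node. This gives a finite flat cover $\widetilde B_i\to B_i$ of degree $n$, \'etale away from the $y_a$. If $R$ is the completed local ring of $B_i$ at $y_a$, with uniformiser $x$, then the algebra of the cover there is
\begin{equation}\label{eq:node}
R[y]/\bigl(y(y-x)\bigr)\times R^{n-2}\,.
\end{equation}

Over each $H_i$, take a separable cover $\widetilde H_i\to H_i$ of degree $n$ by a smooth geometrically connected curve. We require it to be totally split over the nodes of the chain and, for $i=0$, over one further $k$-point. We also require it to have the same fibre as $\widetilde B_i$ over $H_i\cap B_i$. Such a cover exists by weak approximation and Krasner's lemma; geometric connectedness is ensured by imposing total ramification at one more place. Gluing along the fibres over the nodes of $Y_0$ gives a geometrically connected nodal curve $X_0$ with a smooth $k$-point. The map $X_0\to Y_0$ is finite flat of degree $n$, and is \'etale outside a finite set $\Sigma$ of smooth points of $Y_0$.

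(3) \textit{Lifting.} We use a standard patching argument (cf.\ \cite{harbater-stevenson}). At each point of $\Sigma$, the completed algebra of $X_0$ is a product of algebras each defined by one monic polynomial. Lift these polynomials to the completed local ring of $\Y$, choosing $y(y-x)-\varpi^{\theta_a}$ in the case of~\eqref{eq:node}.

Modulo any power of $\varpi$, the \'etale cover of $Y_0\setminus\Sigma$ lifts uniquely. So does its identification with the chosen algebras over the punctured formal neighbourhoods of the points of $\Sigma$. Formal gluing \cite[Proposition~4.2]{ferrand-raynaud} gives a compatible system of finite flat covers, which algebraises to a finite flat cover $\X\to\Y$ by Grothendieck's existence theorem.

The nodes of $\X$ above the $y_a$ have thickness $\theta_a$, and the other nodes have thickness $1$. So the generic fibre $X$ is smooth, geometrically connected and semistable. It has a $K$-point by Hensel's lemma, and positive genus because $\widetilde H_0$ and $\widetilde H_1$ meet in $n\geq2$ points.

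(4) \textit{The determinants.} Give each edge of the dual graph of $\X$ its thickness as length, and let $\Delta$ be the Laplacian. This graph has no loops. No power of $F$ inverts an edge, since the two branches at each node give different closed points of the normalisation of $X_0$. Resolving $\X$ and blowing up all nodes gives a good model whose graph is a length-preserving subdivision. So $D_\zeta\in\Q_{>0}\cdot D_\zeta(\Delta)$ by lemma~\ref{lem:subdivision}.

For the $i$th block, each $v_s$ is joined to $\widetilde H_i$ by an edge of length $1$. The node at $z_a$ contributes $t_a$ edges of length $\theta_a$ from each $v_s$ to $v_{s+ha}$. The other geometric components of $\widetilde B_i$ are leaves, joined to $\widetilde H_i$ by edges of length $1$.

For $\zeta\neq1$, functions in $W_\zeta$ vanish at the $F$-fixed vertices $\widetilde H_i$, so $\Delta|W_\zeta$ is diagonal. Any entry coming from an orbit of leaves is $1$. The orbit $\{v_s\}$ occurs exactly when $\zeta^{hj}=1$, and its entry is then $Q_w(\zeta^h)$. This proves the claim for $\zeta\neq1$, and for $\zeta=1$ it is trivial.
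\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:semistable}\eqref{part:converse}]
A block $(h,j,w)$ contributes to $D_{\zeta_d}$ only when $d\mid hj$. Its contribution $Q_w(\zeta_d^h)$ then lies in $P_n(d)$, since the order of $\zeta_d^h$ divides both $d$ and $j$. When $d=hj$, the contribution is $Q_w(\zeta_j)$.

Let $d_0$ be the largest index, if any, for which $\beta_{d_0}$ is irrational. By lemma~\ref{lem:cone}, there are blocks with $hj=d_0$ whose total contribution at $d_0$ lies in $\beta_{d_0}\Q_{>0}$. Divide each $\beta_d$ by the contribution of these blocks at $d$, and repeat. The index $d_0$ decreases at each step, so we end with finitely many blocks whose contribution lies in $\beta_d\Q_{>0}$ for all $d$.

Apply proposition~\ref{prop:construction} to these blocks. The resulting curve has a $K$-point, so $\kappa_{X/L}=1$ for all $L$, and we may take $\alpha_d=D_{\zeta_d}$ by~\eqref{eq:with_kappa}.
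\end{proof}

\subsection{The rational factors}

We end with a constraint which holds in every gonality. For a prime $q\geq7$, it shows that the totally positive algebraic integer $|1-\zeta_q|^2$, of norm $q^2$, is never the value of $\alpha_q$ for a curve with a $K$-point.

\begin{proposition}\label{prop:gap}
Let $X/K$ be any curve with a $K$-point, and let $q$ be a prime. Then $c_{X/K_q}/c_{X/K}$ is either $1$ or at least $2^{q-1}$.
\end{proposition}

\begin{proof}
Fix a regular model. The ratio is $\Nm_q(D_{\zeta_q})$. Since $F$ fixes a vertex, $V_q\neq V$, so the principal submatrix $M'$ of $M$ indexed by $V_q$ is positive definite. Write $M'=S(1-T)$, where $S$ is its diagonal part. The entries of $T$ are non-negative and its eigenvalues are real and less than $1$. By the Perron--Frobenius theorem, its spectral radius is less than $1$.

We now argue as in the diamagnetic inequality. For $\xi^q=1$, let $T_\xi$ be the matrix of $T$ on the $\xi$-eigenspace in $\C^{V_q}$. Its entries are bounded in absolute value by those of $T_1$, so
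\[
\log\det(1-T_\xi)=-\sum_{i\geq1}\frac{\operatorname{tr}(T_\xi^i)}i\geq\log\det(1-T_1)\,.
\]
Thus every conjugate of $D_{\zeta_q}$ is at least the determinant of $M'$ on the $F$-invariants, which is a positive integer. If $D_{\zeta_q}\neq1$, it follows that $D_{\zeta_q}-1$ is a totally positive algebraic integer. Applying $x\geq2\sqrt{x-1}$ to each conjugate gives $\Nm_q(D_{\zeta_q})\geq2^{q-1}$.
\end{proof}

\end{document}
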